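\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newenvironment{proof}{\paragraph{Proof.}}{\hfill$\square$\medskip}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\NN}{{\bf N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the factorization of denominators for master integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A basis of master integrals for a family of Feynman integrals is called good if no irreducible factor of the denominators of the reduction coefficients mixes the dimension $d$ with the kinematic variables, and the factors in $d$ are linear. Since the work of Smirnov--Smirnov and of Usovitsch, such bases have been sought, sector by sector, among the integrals with raised propagator and numerator powers. We prove that this is not always possible: there is a two-loop graph for which every such choice produces a mixed denominator. We also prove that a good basis always exists if polynomial numerators independent of $d$ are admitted, and that the absence of mixed denominators can be read off from the differential equations.
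\end{abstract}

\section{Introduction}

Consider a family of dimensionally regularized Feynman integrals $I(\nu)$, indexed by the integer powers $\nu$ of the propagators. Modulo the integration by parts relations of Chetyrkin and Tkachov \cite{CT} they span a finite dimensional vector space \cite{SP,BBKP}. Laporta's algorithm \cite{La} selects in each sector some of the $I(\nu)$, the master integrals, and expresses the others in terms of them. The coefficients are rational functions of the dimension $d$ and of the kinematic variables $x$, and their denominators often contain large irreducible factors involving both.

A.~V.~Smirnov and V.~A.~Smirnov \cite{SS}, and independently Usovitsch \cite{Us}, found that in their examples these factors disappear after a change of master integrals. Both papers give a procedure which repeatedly exchanges a master integral for another $I(\nu)$ of the same sector. Neither proves that a suitable choice exists. It is argued in \cite{SS} that a good basis is provided by Sabbah's theorem on the poles of holonomic difference systems \cite{Sa2}. That theorem treats the $\nu_a$ as independent variables, so its linear forms may vanish identically when they are given integer values, and it does not produce a basis made of integrals $I(\nu)$. The existence of good bases is still described as not strictly proven in \cite{SFC}, and as an empirical observation by Wang and Yang \cite{WY}. These last authors relate the factors in $d$ to a Newton polytope, and again search for a basis of monomials in each sector.

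Our purpose is to settle this question. The answer is negative for bases of the kind used in \cite{SS,Us}. In Theorem \ref{main} we exhibit a two-loop graph with a sector having two master integrals, in which every pair $I(\nu),I(\nu')$, with arbitrarily large indices, leads to a mixed denominator. Hence no enlargement of the set of candidates can make the exchange procedures succeed in general. The graph needs no auxiliary numerators, so the failure is not due to a poor choice of these. Its masses and invariants are not independent: they depend on 34 parameters, and the external momenta span a space of dimension four. As in \cite{La,SS,Us}, our bases respect the sectors; we make no claim about bases which do not.

The answer becomes positive if a master integral may carry a polynomial numerator independent of $d$. This is Theorem \ref{existence}, which confirms in this form the expectation of \cite{SS} and gives a common denominator for each $I(\nu)$. Its proof uses classical tools. We filter by the order of the poles along several transverse hypersurfaces and lower one index at a time, as in Sabbah's construction of functional equations \cite{Sa1}. Each step is the residue argument of Deligne \cite{De} and of Esnault and Viehweg \cite{EV}.

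The main ingredient of Theorem \ref{main} is the expansion at $d=\infty$ around the critical points of the maximal cut. Its role in the reduction problem is known from the work of Baikov \cite{Ba2}, Lee and Pomeransky \cite{LP}, and Mizera and Pokraka \cite{MP}. If a basis has no mixed denominators, a certain determinant is a function of $d$ times a function of $x$, so that all the terms of its expansion are proportional. We arrange for parameters which are absent from the first term and present in the second, whatever the indices are.

Section 2 contains the definitions and the form of the Baikov representation that we need. In section 3 we construct good bases with numerators. In section 4 we describe the graph and prove that numerators cannot be dispensed with.

\section{Families, sectors and master integrals}

\subsection{Integration by parts and good bases}

Let $K=\QQ(x)$ be the field of rational functions in finitely many kinematic variables. The external momenta span a $K$-vector space $W$ of dimension $E$, with a symmetric bilinear form which we always assume to be nondegenerate. Let $k_1,\ldots,k_L$ be the loop momenta, and let $y_i\in W$ be the projection of $k_i$, defined by $y_i\cdot p=k_i\cdot p$ for $p\in W$. The products $k_i\cdot k_j$ for $i\le j$ and the components of the $y_i$ are the coordinates of an affine space $Z$ over $K$, of dimension $n=L(L+1)/2+LE$.

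A {\em family} consists of a system $z_1,\ldots,z_n$ of affine coordinates on $Z$ and a subset $T\subset\{1,\ldots,n\}$. The $z_a$ with $a\in T$ are the inverse propagators, and the others are auxiliary numerators. For $S\subset T$ we put
$$\cO_S=K[Z][z_a^{-1}:a\in S].$$
Let $\xi_{ij}$ and $\xi_{p,j}$, for $p\in W$, be the vector fields on $Z$ induced by $k_j\mapsto k_j+tk_i$ and $k_j\mapsto k_j+tp$. The space $V$ of integrals of the family is the quotient of $K(d)\otimes_K\cO_T$ by the integration by parts relations
\begin{equation}\label{ibp}
\xi_{ij}f+d\,\delta_{ij}f=0,\qquad \xi_{p,j}f=0\qquad (f\in K(d)\otimes_K\cO_T).
\end{equation}
We write $[f]$ for the class of $f$, and $I(\nu)=[z_1^{-\nu_1}\cdots z_n^{-\nu_n}]$. The {\em sector} of $I(\nu)$ is $\{a:\nu_a>0\}\subset T$. We denote by $V_S$ the subspace spanned by the classes of $\cO_S$.

Fix any total order $\preceq$ on the subsets of $T$ which refines inclusion, and put
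$$V_{\preceq S}=\sum_{S'\preceq S}V_{S'},\qquad V_{\prec S}=\sum_{S'\prec S}V_{S'},\qquad \gr_SV=V_{\preceq S}/V_{\prec S}.$$

\begin{definition}
A basis of master integrals is a basis of $V$ obtained by choosing, for each $S\subset T$, elements of $V_S$ whose classes form a basis of $\gr_SV$. It is monomial if, for each $S$, these elements are integrals $I(\nu)$ of sector $S$.
\end{definition}

Let $R\subset K(d)$ be the ring of fractions which can be written with a denominator $p(d)q(x)$, where $p\in\QQ[d]$ and $q\in\QQ[x]$.

\begin{definition}
A basis of $V$ is factorizing if the coordinates of every $I(\nu)$ lie in $R$. It is good if moreover $p(d)$ can always be taken to be a product of linear factors over $\QQ$.
\end{definition}

The first condition is the one considered in \cite{Us} and the second is the one in \cite{SS}.

\begin{theorem}\label{weak}
Every family has a good basis of master integrals. There is a family, attached to a two-loop graph, for which no monomial basis of master integrals is factorizing.
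\end{theorem}

The two assertions are proved in a sharper form as Theorems \ref{existence} and \ref{main}.

\subsection{The Baikov representation}

We set
$$\mu_{ij}=k_i\cdot k_j-y_i\cdot y_j,\qquad B=\det(\mu_{ij}),\qquad s=\frac{d-L-E-1}{2},$$
and we let $U\subset Z$ be the complement of the hypersurface $B\prod_{a\in T}z_a=0$. The following lemma is the algebraic form of Baikov's representation \cite{Ba1}. We give a proof because we need to know that it introduces no relations beyond (\ref{ibp}).

\begin{lemma}\label{baikov}
The map $f\mapsto fB^s$ identifies $V$ with the quotient of $K(d)\otimes_K\cO(U)B^s$ by the sum of the images of the $\partial/\partial z_a$. Thus $[f]$ is defined for $f\in K(d)\otimes_K\cO(U)$. If $f\in\cO_S[1/B]$, then $[f]$ is the class of an element of $\cO_S$ divided by a product of factors $2s+j$, $j\in\ZZ$.
\end{lemma}

\begin{proof}
The $\mu_{ij}$ and the components of the $y_i$ form a system of polynomial coordinates on $Z$, with constant Jacobian. Put
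$$\tilde\partial_{ij}=(1+\delta_{ij})\frac{\partial}{\partial\mu_{ij}},\qquad \cE_{ij}=\sum_l\mu_{il}\tilde\partial_{jl}.$$
In these coordinates $\xi_{p,j}=p\cdot\partial_{y_j}$ and $\xi_{ij}=\cE_{ij}+y_i\cdot\partial_{y_j}$, and the divergence of $\xi_{ij}$ is $(L+1+E)\delta_{ij}$. Let $D$ be the Weyl algebra of $Z$ over $K(d)$. The formal adjoints of the operators in (\ref{ibp}) therefore generate the same left ideal as the $\partial_y$ and the $\cE_{ij}-2s\delta_{ij}$. Let $\cN$ be the quotient of $D$ by this ideal. Then $V$ is the top de Rham cohomology of $\cO_T\otimes_{K[Z]}\cN$. So it suffices to identify $\cN$ with $K(d)[Z][1/B]B^s$.

We use Turnbull's version of the Capelli identity \cite{Tu}, and its conjugate by $B$, computed from $\cE_{ij}(B)=2\delta_{ij}B$:
$$B\det(\tilde\partial)=\det\big(\cE_{ij}+(L-i)\delta_{ij}\big),\qquad \det(\tilde\partial)\,B=\det\big(\cE_{ij}+(L-i+2)\delta_{ij}\big).$$
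The determinants on the right are expanded in the order of the columns. For $P\in D$ we have $\cE_{ij}P=[\cE_{ij},P]+2s\delta_{ij}P$ in $\cN$. The bracket with $\cE_{ij}$ is independent of $s$, and it preserves the finite dimensional space $D_{\le m}$ of operators of total degree at most $m$ in $\mu,y,\partial_\mu,\partial_y$.

Hence each of the two determinants acts on the image of $D_{\le m}$ in $\cN$ through an endomorphism of $D_{\le m}$ equal to $(2s)^L$ plus terms of lower degree in $s$. This endomorphism is invertible over $K(d)$. So both determinants are bijective on $\cN$, and therefore so is $B$.

Where $B\neq0$, the $\cE_{ij}$ and the $\partial_y$ generate all vector fields. Thus $\cN=\cN[1/B]$ is generated by the class of $1$ over $K(d)[Z][1/B]$, and the $D$-linear map $1\mapsto B^s$ is an isomorphism.

Finally, the first identity gives, for $j\in\ZZ$,
$$\det(\tilde\partial)B^{s+j}=\prod_{i=0}^{L-1}(2s+2j+i)\;B^{s+j-1}.$$
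The operator $\det(\tilde\partial)$ has constant coefficients in the coordinates $z$. Integrating it by parts removes the negative powers of $B$ one at a time, which proves the last assertion.
\end{proof}

\section{The multifiltration by the order of the poles}

By Hironaka's theorem \cite{Hi}, $U$ is the complement of a simple normal crossing divisor $Y=Y_1\cup\cdots\cup Y_r$ in a smooth projective variety $\overline U$ over $K$. For a suitable nonzero $q\in\QQ[x]$, these objects are defined over $A=\QQ[x,1/q]$ in such a way that $\overline U$ is smooth and projective over $A$, the divisor $Y$ has relative simple normal crossings, and its complement is the spectrum of $A[z][(B\prod_{a\in T}z_a)^{-1}]$. Let $\ord_i$ be the order along $Y_i$, and put $N_i=\ord_iB$.

For $\alpha\in\ZZ^r$ consider the complex of sheaves
$$\cC_\alpha=\Omega^\bullet_{\overline U/A}(\log Y)\Big(\sum_i\alpha_iY_i\Big)\otimes_AA[s],\qquad \nabla=\dd+s\frac{\dd B}{B}\wedge .$$
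Restriction to $U$ and Lemma \ref{baikov} give a map ${\bf H}^n(\overline U,\cC_\alpha)\to V$. Its image $H_\alpha$ is a finitely generated $A[s]$-module, because coherent sheaves on $\overline U$ have finitely generated cohomology. We denote by $\epsilon_i$ the $i$-th unit vector.

\begin{lemma}\label{step}
We have $(N_is-\alpha_i)H_\alpha\subset H_{\alpha-\epsilon_i}$.
\end{lemma}

\begin{proof}
Take local coordinates $t_1,\ldots,t_n$ adapted to $Y$, with $Y_i=\{t_1=0\}$. Modulo $t_1$ times the logarithmic vector fields, $t_1\partial_{t_1}$ does not depend on these coordinates. Contraction with it is therefore a globally defined operator $\iota$ on $\cC_\alpha/\cC_{\alpha-\epsilon_i}$. On this quotient the Lie derivative along $t_1\partial_{t_1}$ is multiplication by $-\alpha_i$, and $t_1\partial_{t_1}B/B$ acts as $N_i$. Cartan's formula gives $\iota\nabla+\nabla\iota=N_is-\alpha_i$. So this linear form annihilates the hypercohomology of the quotient, and we conclude by the long exact sequence.
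\end{proof}

The form $z^{-\nu}\dd z$ is a global section of $\cC^n_{\alpha(\nu)}$, where
$$\alpha_i(\nu)=\max\Big(0,\ \sum_a\nu_a\,\ord_i(z_a)-\ord_i(\dd z)-1\Big).$$
Repeated use of Lemma \ref{step} then gives
\begin{equation}\label{bnu}
b_\nu(s)\,I(\nu)\in H_0,\qquad b_\nu(s)=\prod_{i=1}^r\prod_{j=1}^{\alpha_i(\nu)}(N_is-j)\neq0 .
\end{equation}
Let $M$ be a positive common multiple of $2$ and of the nonzero $N_i$.

\begin{theorem}\label{existence}
There is a basis of master integrals with the following properties.
\begin{enumerate}
\item Each member attached to $S$ is the class of an element of $\cO_S$. It is thus one integral with a polynomial numerator independent of $d$.
\item There are a nonzero $q_0\in\QQ[x]$ and a product $b(s)$ of factors $Ms-j$, $j\in\ZZ$, such that for every $\nu$ the coordinates of $b(s)b_\nu(s)I(\nu)$ lie in $\QQ[x,1/q_0][d]$.
\end{enumerate}
In particular this basis is good.
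\end{theorem}

\begin{proof}
Let $R_0$ be the principal ideal domain obtained from $K[s]$ by inverting all the $Ms-j$. Let $\Lambda_S\subset V$ be the $R_0$-module generated by the classes of $\cO_S$. By Lemma \ref{baikov} it contains the classes of $\cO_S[1/B]$. Hence $H_0\subset\Lambda_T$, and (\ref{bnu}) shows that $\Lambda_T=R_0H_0$. This module is therefore finitely generated.

Define $\Lambda_{\preceq S}$ and $\Lambda_{\prec S}$ as for $V$. The dimension shift $[f(s)]\mapsto[f(s+1)B]$ is a bijection of $V$, semilinear with respect to $s\mapsto s+1$, and it maps each $\Lambda_S$ onto itself. The annihilator of the torsion of $\Lambda_{\preceq S}/\Lambda_{\prec S}$ is thus a nonzero ideal stable under $s\mapsto s+1$. The monic generator of its intersection with $K[s]$ is periodic, hence equal to $1$. So $\Lambda_{\preceq S}/\Lambda_{\prec S}$ is free.

Lift a basis of this quotient to $\Lambda_S$, for every $S$. We obtain an $R_0$-basis of $\Lambda_T$ which is a basis of master integrals. After multiplication by units of $R_0$, the members attached to $S$ are classes of elements of $\cO_S[d]$. The relation $d\,[f]=-[\xi_{11}f]$ then eliminates $d$, and this gives the first property.

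Finally, choose finitely many generators of $H_0$ over $A[s]$. Their coordinates lie in $R_0$, so they lie in $b(s)^{-1}\QQ[x,1/q_0][s]$ for some $b$ of the stated form and some multiple $q_0$ of $q$. The second property follows from (\ref{bnu}).
\end{proof}

In \cite{SS,Us} a basis is tested on a sample of integrals. Finite generation shows that one explicit sample is sufficient. Consider the operators
$$\nabla_j[f]=\big[\partial_{x_j}f+sf\,\partial_{x_j}B/B\big]$$
on $V$, the derivatives being taken at fixed $z$. They differ from the derivatives of the Feynman integrals only by scalars in $K[d]$, which come from the normalization.

\begin{prop}
A basis of $V$ whose members are $R$-linear combinations of integrals $I(\nu)$ is factorizing if and only if the matrices of the $\nabla_j$ in this basis have their entries in $R$.
\end{prop}

\begin{proof}
The module $\Lambda=R\Lambda_T$ is finitely generated, and it is stable under the $\nabla_j$ by Lemma \ref{baikov}. Let $\Lambda'\subset\Lambda$ be the $R$-span of the basis. The basis is factorizing exactly when $\Lambda'=\Lambda$, and then $\Lambda'$ is stable.

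Conversely, if $\Lambda'$ is stable, the annihilator of $\Lambda/\Lambda'$ is a nonzero ideal stable under the $\partial_{x_j}$. Let $c$ be the monic generator of its intersection with $K[d]$. The polynomials $\partial_{x_j}c$ have smaller degree in $d$, so they vanish. Hence $c\in\QQ[d]$ is a unit of $R$, and $\Lambda'=\Lambda$.
\end{proof}

\section{Critical points and monomial bases}

\subsection{A two-loop graph}

For $w=(u,v)$ and $w'=(u',v')$ we write $w\wedge w'=uv'-vu'$. The kinematic variables $x$ are an indeterminate $\rho$ and the 33 coefficients of eleven generic affine functions on the plane,
$$h_a(w)=\gamma_a+\eta_a\wedge w,\qquad a=1,\ldots,11.$$
We take $L=2$ and $W=K^2\oplus K^2$, with the nondegenerate quadratic form
$$(w,w')^2=v^2+\rho^{-1}\,w\wedge w'.$$
Thus $n=11$ and $s=(d-7)/2$. Put $k_3=k_1+k_2$ and $y_3=y_1+y_2$. We use linear coordinates $w,\omega_1,\omega_2,\omega_3\in K^2$ on the space of pairs $(y_1,y_2)$, defined by
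$$y_1=(w_1,\rho\,\omega_1),\qquad y_2=(-\rho\,\omega_2,w_2),\qquad y_3=(w_3,w_3+\rho\,\omega_3),$$
where
$$w_1=w+\rho\,\omega_2,\qquad w_2=w+\rho(\omega_3-\omega_1),\qquad w_3=w.$$
We complete them to affine coordinates on $Z$ by $\sigma_c=k_c^2-l_c(w_c)$ for $c=1,2,3$, with
$$l_1(w)=u+2v+27,\qquad l_2(w)=u,\qquad l_3(w)=4u+4v+45.$$

Let $S_1=\{1,2,3\}$, $S_2=\{4,5,6\}$, $S_3=\{7,8,9\}$, and let $S$ be their union. We define $z_1,\ldots,z_{11}$ by
$$\sigma_c=\sum_{a\in S_c}z_a\gamma_a,\qquad \omega_c=\sum_{a\in S_c}z_a\eta_a\qquad(c=1,2,3),$$
$$z_a=h_a(w)+\rho\,\sigma_3\qquad(a=10,11).$$
Both $(z_1,\ldots,z_9,u,v)$ and $(z_1,\ldots,z_{11})$ are systems of affine coordinates on $Z$.

Since $w_c$ and $\omega_c$ depend only on $y_c$, each $z_a$ with $a\in S_c$ is an affine function of $k_c^2$ and $y_c$. The coefficient of $k_c^2$ is an entry of the inverse of a generic matrix, so it is nonzero. Up to a factor in $K^*$, which has no effect on our question, $z_a$ is therefore an ordinary inverse propagator $(k_c+p_a)^2-M_a$ with $p_a\in W$ and $M_a\in K$. The same holds for $a=10,11$, with $c=3$.

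For $T=\{1,\ldots,11\}$ we thus obtain the family of the graph formed by two vertices joined by three chains, of $3$, $3$ and $5$ edges, with an external leg at each vertex. Everything below holds for any $T\supset S$.

Put $\mu_c=k_c^2-y_c^2$. Then
$$B=\lambda(\mu_1,\mu_2,\mu_3),\qquad \lambda(\mu_1,\mu_2,\mu_3)=\mu_1\mu_2-\tfrac14(\mu_3-\mu_1-\mu_2)^2.$$
Substitution shows that $\mu_c\in\QQ[x][z_1,\ldots,z_9,u,v]$, and that
\begin{equation}\label{modrho}
\mu_c\equiv m_c(w)+\sum_{a\in S_c}z_ah_a(w)\pmod\rho,
\end{equation}
where $m_1=l_1-v^2$, $m_2=l_2$ and $m_3=l_3-v^2$. On the plane $z_1=\cdots=z_9=0$ we have exactly $\mu_c=m_c$, and $B$ restricts to
$$B_0=u(9-v^2)-(v+9)^2.$$

This polynomial has the two nondegenerate critical points $P_+=(-4,3)$ and $P_-=(2,-3)$. The function $\ell=u+v+1$ vanishes at both of them, and
$$\zeta B_0=9\ell,\qquad\mbox{where}\quad \zeta=(u+1)\partial_u-\tfrac12v\,\partial_v,\qquad {\rm div}\,\zeta=\tfrac12 .$$
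Let $\lambda_0=B_0$, and for $c=1,2,3$ let $\lambda_c$ be $\partial\lambda/\partial\mu_c$ evaluated at $(m_1,m_2,m_3)$. We shall need the following values.
$$\begin{array}{c|c|rr|rr}
c&\lambda_c&\multicolumn{2}{c|}{\lambda_c}&\multicolumn{2}{c}{(2\zeta+1)\lambda_c}\\
 & &P_+&P_-&P_+&P_-\\ \hline
0&B_0&-144&-36&-144&-36\\
1&2u+v+9&4&10&-11&25\\
2&2u+3v+36-v^2&28&22&25&61\\
3&-u-v-9&-8&-8&1&-17
\end{array}$$

\subsection{The maximal cut}

We first recall the formal saddle point expansion. At $P=P_\pm$ write
$$\log\big(B_0/B_0(P)\big)=-\tfrac12Q+Q_3,$$
with $Q$ a nondegenerate quadratic form in $w-P$ and $Q_3$ of order at least three. Let ${\bf E}$ be the Gaussian mean with covariance $(sQ)^{-1}$, computed term by term by Wick's rule. For a rational function $f$ over $K$, regular at $P$, put
$$\av{f}_\pm={\bf E}(fe^{sQ_3})/{\bf E}(e^{sQ_3})\in K[[1/s]],$$
and extend this $K(s)$-linearly. These functionals are defined over $\QQ$. They satisfy $\av{f}_\pm=f(P_\pm)+O(1/s)$ when $f$ is independent of $s$. By Gaussian integration by parts, they vanish on $B_0^{-s}\partial_u(fB_0^s)$ and on $B_0^{-s}\partial_v(fB_0^s)$.

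Applied to the divergence of $fB_0^{s+1}\zeta$, the last property gives
$$18(s+1)\av{\ell f}_\pm=-\av{B_0(2\zeta+1)f}_\pm .$$
For $f$ independent of $s$ it follows that
\begin{equation}\label{first}
\av{\ell f}_\pm=-\frac{1}{18s}\big(B_0(2\zeta+1)f\big)(P_\pm)+O(s^{-2}).
\end{equation}
Since $(\zeta\ell)(P_\pm)=\mp9/2$, we get in particular
\begin{equation}\label{second}
\av{\ell^2f}_+=-\frac{72}{s}f(P_+)+O(s^{-2}),\qquad \av{\ell^2f}_-=\frac{18}{s}f(P_-)+O(s^{-2}).
\end{equation}

Let $G$ be the quotient of $\QQ(s)[u,v,1/B_0]B_0^s$ by the images of $\partial_u$ and $\partial_v$.

\begin{lemma}\label{plane}
The classes of $B_0^s$ and $vB_0^s$ span $G$ over $\QQ(s)$.
\end{lemma}

\begin{proof}
Write $B_0=ug+g_0$ with $g=9-v^2$ and $g_0=-(v+9)^2$. The space $G$ is spanned by the $u^jFB_0^\beta$ with $j\geq 0$, $F\in\QQ[v]$ and $\beta\in s+\ZZ$. Differentiating $u^jFB_0^{\beta+1}$ in $u$, and $u^{j-1}FB_0^{\beta+1}$ in $v$, we find in $G$
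\begin{align*}
(\beta+1)u^jgFB_0^\beta&=-ju^{j-1}FB_0^{\beta+1}&&(j\ge0),\\
(\beta+1)u^jg'FB_0^\beta&=-u^{j-1}\big(F'B_0^{\beta+1}+(\beta+1)g_0'FB_0^\beta\big)&&(j\ge1).
\end{align*}
As $g$ and $g'$ are coprime, induction reduces us to $j=0$. The first relation with $j=0$ shows that $F$ then matters only modulo $g$. With $j=1$ it gives
$$(\beta+2)FB_0^{\beta+1}=(\beta+1)g_0FB_0^\beta .$$
Since $g_0$ is invertible modulo $g$, we can bring $\beta$ to $s$.
\end{proof}

For $f\in K(d)\otimes_K\cO(U)$, expand $fB^s$ as a Laurent series in $z_1,\ldots,z_9$ at fixed $u,v$. We write the coefficient of $(z_1\cdots z_9)^{-1}$ as $\Res(f)B_0^s$. Put
$$J_0=[1/(z_1\cdots z_9)],\qquad J_1=[v/(z_1\cdots z_9)].$$

\begin{lemma}\label{cut}
The classes of $J_0$ and $J_1$ form a basis of $\gr_SV$. If $f\in\cO_S$ and $\Res(f)B_0^s=(c_0+c_1v)B_0^s$ in $K(d)\otimes_{\QQ(s)} G$, then $[f]=c_0J_0+c_1J_1$ in $\gr_SV$.
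\end{lemma}

\begin{proof}
Subtract $(c_0+c_1v)/(z_1\cdots z_9)$ from $f$, and integrate by parts in $z_1,\ldots,z_9$. This last operation changes neither the class nor the residue. We are reduced to a function $f_0/(z_1\cdots z_9)$ with $f_0\in K(d)[Z][1/B]$, whose residue satisfies
$$\Res\big(f_0/(z_1\cdots z_9)\big)B_0^s=\partial_u(f_1B_0^s)+\partial_v(f_2B_0^s).$$
Lift $f_1$ and $f_2$ to $K(d)[Z][1/B]$, and subtract the corresponding derivatives of $f_iB^s/(z_1\cdots z_9)$. Then $f_0$ belongs to the ideal $(z_1,\ldots,z_9)$. By Lemma \ref{baikov} the class lies in $\sum_{a\in S}V_{S\setminus\{a\}}\subset V_{\prec S}$. This proves the second assertion. With Lemma \ref{plane}, it shows that $J_0$ and $J_1$ span $\gr_SV$.

For any $f$, the denominator of $\Res(f)$ in $u,v$ divides a power of $B_0h_{10}h_{11}$, which does not vanish at $P_\pm$. Taking the residue kills the derivatives in $z_1,\ldots,z_9$ and commutes with those in $u,v$. Hence $[f]\mapsto\av{\Res f}_\pm$ are well defined linear maps on $V$. They vanish on $V_{S'}$ whenever $S\not\subset S'$, and so on $V_{\prec S}$. Their values on $J_0$ and $J_1$ are $1$ and $\pm3+O(1/s)$, which proves linear independence.
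\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{main}
In the above family, consider a basis of master integrals whose two members attached to $S$ are integrals $I(\nu)$ and $I(\nu')$ of sector $S$. Then this basis is not factorizing, whatever the order $\preceq$ and the other members are.
\end{theorem}

\begin{proof}
We index the integrals of sector $S$ by $\kappa\in\NN^{11}$, where $\nu_a=1+\kappa_a$ for $a\le9$ and $\nu_a=-\kappa_a$ for $a=10,11$. The residue $F_\kappa=\Res(z^{-\nu})$ belongs to $\QQ[s,x][u,v,1/B_0]$. By Lemmas \ref{plane} and \ref{cut}, the coordinates of $I(\nu)$ in the basis $J_0,J_1$ of $\gr_SV$ therefore lie in $\QQ(s)[x]$. Let $\kappa\neq\kappa'$ correspond to $\nu,\nu'$, and let $\Delta\in\QQ(s)[x]$ be the determinant of their coordinates.

Suppose that the basis is factorizing. Since $J_0$ and $J_1$ are $K$-linear combinations of integrals of the family, the inverse matrix has entries in $R$. So $1/\Delta\in R$, and $\Delta$ divides a nonzero element of $\QQ[x]$ in $\QQ(s)[x]$. Irreducible elements of $\QQ[x]$ stay irreducible over $\QQ(s)$, whence
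\begin{equation}\label{split}
\Delta=\delta(s)\,q_1(x),\qquad \delta\in\QQ(s),\quad q_1\in\QQ[x].
\end{equation}
This is a polynomial identity in $x$, so we may set $\rho=0$ in it.

Let $c(a)=c$ for $a\in S_c$, and $c(10)=c(11)=0$. Put
$$h^\kappa=\prod_ah_a^{\kappa_a},\qquad \theta^\kappa=\prod_a(\lambda_{c(a)}/B_0)^{\kappa_a}.$$
By (\ref{modrho}) and the Taylor expansion of $\lambda^s$,
$$F_\kappa|_{\rho=0}=\frac{s^{\kappa_1+\cdots+\kappa_9}}{\kappa_1!\cdots\kappa_9!}\,h^\kappa\psi_\kappa,$$
where $\psi_\kappa\in\QQ[1/s][u,v,1/B_0]$ is independent of $x$, and $\psi_\kappa=\theta^\kappa+O(1/s)$. The series
$$\Phi=\av{h^\kappa\psi_\kappa}_+\av{h^{\kappa'}\psi_{\kappa'}}_--\av{h^\kappa\psi_\kappa}_-\av{h^{\kappa'}\psi_{\kappa'}}_+=\Phi_0+\frac{\Phi_1}{s}+\cdots$$
is the product of $\Delta|_{\rho=0}$ by an element of $\QQ((1/s))$, because the two functionals factor through $G$ and are defined over $\QQ$. By (\ref{split}), all the $\Phi_j$ are rational multiples of one polynomial.

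We now make the linear change of kinematic variables defined by
$$h_a=\bar h_a+t_a\ell,\qquad \bar h_a=X_{+,a}\,\frac{3+v}{6}+X_{-,a}\,\frac{3-v}{6},$$
so that $h_a(P_\pm)=X_{\pm,a}$. Then
$$\Phi_0=C\,X_+^\kappa X_-^{\kappa'}-C'X_+^{\kappa'}X_-^\kappa,$$
where $C=\theta^\kappa(P_+)\theta^{\kappa'}(P_-)$ and $C'=\theta^\kappa(P_-)\theta^{\kappa'}(P_+)$. According to the table, each $\lambda_c$ takes nonzero values of the same sign at $P_+$ and $P_-$, so $CC'>0$. Since $\kappa\ne\kappa'$, the polynomial $\Phi_0$ is nonzero. It does not involve $t=(t_1,\ldots,t_{11})$, and consequently $\Phi_1$ does not involve $t$ either. We show that this is false.

For $e\in\NN^{11}$, the coefficient of $t^e$ in $\av{h^\kappa\psi_\kappa}_\pm$ is
$$\binom{\kappa}{e}\av{\ell^{|e|}\,\bar h^{\kappa-e}\psi_\kappa}_\pm,$$
understood to be zero unless $e\le\kappa$. By (\ref{first}) it is $O(1/s)$ when $e\neq0$. Hence, in each of the two products defining $\Phi$, a term which takes powers of $t$ from both factors does not contribute to $\Phi_1$. We may assume that $|\kappa|\ge|\kappa'|$, so that $|\kappa|\geq1$.

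Suppose first that $|\kappa|\ge2$, and choose $e\le\kappa$ with $|e|=2$. By (\ref{second}), the coefficient of $t^e$ in $\Phi_1$ is
\begin{multline*}
-\binom{\kappa}{e}\Big(72\,C\,X_+^{\kappa-e}X_-^{\kappa'}+18\,C'X_+^{\kappa'}X_-^{\kappa-e}\Big)\\
+\binom{\kappa'}{e}\Big(18\,C\,X_+^{\kappa}X_-^{\kappa'-e}+72\,C'X_+^{\kappa'-e}X_-^{\kappa}\Big).
\end{multline*}
The first monomial differs from the third and the fourth by its exponent in $X_+$. It may coincide with the second, but their coefficients have the same sign. So this expression is not zero.

Suppose now that $\kappa=\epsilon_a$. Then $\kappa'$ is either $0$ or $\epsilon_{a'}$ with $a'\neq a$. By (\ref{first}), and since $\zeta B_0$ vanishes at $P_\pm$, the coefficient of $t_a$ in $\Phi_1$ is
$$-\frac1{18}\Big(\chi_+\,\theta^{\kappa'}(P_-)X_-^{\kappa'}-\chi_-\,\theta^{\kappa'}(P_+)X_+^{\kappa'}\Big),\qquad \chi_\pm=\big((2\zeta+1)\lambda_{c(a)}\big)(P_\pm).$$
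The table shows that $\chi_+$ and $\chi_-$ are nonzero and distinct. So this coefficient is not zero, for either form of $\kappa'$.

In all cases $\Phi_1$ involves $t$, and this contradiction proves the theorem.
\end{proof}

For instance, the relations in the proof of Lemma \ref{plane} give $(s+2)\ell B_0^s=(v+5)B_0^s$ in $G$. The choice $\kappa=\epsilon_{10}$, $\kappa'=0$ therefore produces the mixed denominator
$$(d-3)(X_{+,10}-X_{-,10})+12\,t_{10}.$$
On the other hand, reduction to $J_0,J_1$ in $\gr_SV$ requires only divisions by factors $s+j$ with $j\in\ZZ$, in agreement with Theorem \ref{existence}. Its numerator $v$ is a combination of several $z_a$ and a constant.

\end{document}
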